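\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\R}{\mathcal R}
\newcommand{\bG}{\mathbf G}
\newcommand{\ot}{\otimes}
\newcommand{\slz}{\widetilde{SL_2(\Z)}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Automorphisms of $D_q(G)$]{Automorphisms of quantum differential operators and the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brochier and Jordan constructed an action of the punctured torus mapping class group $\slz$ on the algebra $D_q(G)$ of quantum differential operators. We prove a converse. If $G$ is simple, simply connected and not of type $E_6$ or $G_2$, then every automorphism of $D_q(G)$ is uniquely a product of a mapping class, a central twist, a diagram automorphism and a torus element. If moreover $G$ is not $SL_{2m+1}$, then every equivariant endomorphism is an automorphism. This fails for every $G$ without equivariance. All the results hold in every positive genus.
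\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simple, simply connected complex algebraic group. Let $U=U_q(\mathfrak g)$ be its quantum group over $\K=\C(q^{1/D})$, where $q$ is an indeterminate and $D$ is the exponent of the center $Z(G)$. The elliptic double $E_U$ is generated by the coefficients of two canonical elements $X,Y\in E_U\ot U$. They satisfy
\begin{equation}\label{eq:rel}
\begin{aligned}
X^{0,12}&=(\R^{1,2})^{-1}X^{0,2}\R^{1,2}X^{0,1}\quad\text{(and likewise for $Y$)},\\
X^{0,1}\R^{2,1}Y^{0,2}&=\R^{2,1}Y^{0,2}\R^{1,2}X^{0,1}\R^{2,1}.
\end{aligned}
\end{equation}

\begin{thm}[\cite{BJ}]\label{thm:BJ}
Algebra morphisms $E_U\to B$ correspond bijectively to solutions of \eqref{eq:rel} in $B\ot U$. The algebra $E_U$ is isomorphic to $D_q(G)$, and $\slz$ acts on it by algebra automorphisms.
\end{thm}

The action, which contains the quantum Fourier transform, is obtained by writing down new solutions of \eqref{eq:rel} inside $E_U$ itself. The purpose of this paper is to show that there are essentially no others.

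We work in any genus $g\ge1$. Let $\Sigma$ be the compact oriented surface of genus $g$ with one boundary circle, and $\Gamma$ its mapping class group relative to the boundary. The braided tensor product $\cL$ of $g$ copies of $E_U$ is the graph algebra of $\Sigma$. It is a $U$-module algebra, on which $\Gamma$ acts \cite{AS,BBJ,Fa,BFR1}. For $g=1$ we have $\cL=D_q(G)$ and $\Gamma=\slz$.

Three more groups act on $\cL$. The torus $\mathbb T=\Hom(Q,\K^\times)$, where $Q$ is the root lattice, acts through the weight grading. The group $\Out(G)$ acts by diagram automorphisms. The group $Z(G)^{2g}$ acts by \emph{central twists}, which in genus one are the maps $(X,Y)\mapsto(zX,z'Y)$. Call a map \emph{equivariant} if it commutes with the action of $U$. Our main result is the following:

\begin{thm}\label{thm:aut}
If $G$ is not of type $E_6$ or $G_2$, then the group of all $\K$-algebra automorphisms of $\cL$ is
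\[
\Aut(\cL)=\bigl(\mathbb T\times Z(G)^{2g}\bigr)\rtimes\bigl(\Gamma\times\Out(G)\bigr).
\]
The equivariant automorphisms form the subgroup $Z(G)^{2g}\rtimes\Gamma$.
\end{thm}

Theorem~\ref{thm:BJ} classifies all morphisms out of $E_U$, so it is natural to drop invertibility as well. We have:

\begin{thm}\label{thm:end}
If $G$ is not of type $A_{2m}$, $E_6$ or $G_2$, then every equivariant endomorphism of $\cL$ is an automorphism, and lies in $Z(G)^{2g}\rtimes\Gamma$.
\end{thm}

For these groups, the equivariant solutions of \eqref{eq:rel} in $D_q(G)\ot U$ are therefore exactly the $\slz$-translates of the pairs $(zX,z'Y)$. One might hope for the full analog of Dixmier's conjecture, with no equivariance assumed. It is false:

\begin{thm}\label{thm:counter}
For every $G$, the algebra $\cL$ has an endomorphism which is not an automorphism.
\end{thm}

We expect Theorems~\ref{thm:aut} and~\ref{thm:end} to hold in the excluded types too, but we do not prove this; see Remark~\ref{rmk:open}.

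To our knowledge, $\Aut(D_q(G))$ had not been determined for any $G$. The closest results are commutative and concern $G=SL_2$. March\'e and Simon \cite{MS} proved that the automorphism group of the character variety of a closed surface is a finite extension of the mapping class group, and Kim \cite{Kim} treated relative automorphisms for punctured surfaces. On the quantum side, rigidity theorems are known for other algebras, such as $U_q(\mathfrak n)$ \cite{Ya} and localized quantum Weyl algebras \cite{KL}.

The proof has three steps. In Section~\ref{sec:equiv} we show, for every $G$, that an automorphism is equivariant up to $\mathbb T\rtimes\Out(G)$. In Section~\ref{sec:lift} we restrict equivariant maps to the center $O(G^{2g})$ of $\cL$ at roots of unity, following the strategy used for Weyl algebras in \cite{Ts,BK,Ba}. The central step is the classical problem that remains, solved in Sections~\ref{sec:tree} and~\ref{sec:dual}. As in \cite{MS}, we use actions on trees. In higher rank we obtain a tree by twisting the given map by a form $\bG$ of $G$ of relative rank one, for which $\bG(k[s])$ is an amalgam.

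\section{The graph algebra and its specializations}
Let $P$ be the weight lattice, $\alpha_i$ the simple roots, $\omega_i$ the fundamental weights and $\delta=\sum\omega_i$. Short roots have square length $2$. The algebra $U$ is generated by $E_i$, $F_i$ and $K_\lambda$ for $\lambda\in P$. With $K_i=K_{\alpha_i}$ and $\tilde F_i=F_iK_i$, the coproduct is
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(\tilde F_i)=\tilde F_i\ot1+K_i\ot\tilde F_i.
\]
The ad-locally finite part $U'$ satisfies $\Delta(U')\subset U\ot U'$. It is the direct sum over dominant $\lambda$ of the modules $\operatorname{ad}(U)K_{-2\lambda}\cong V_\lambda\ot V_\lambda^*$ \cite{JL}, and it is isomorphic to the braided dual of $U$.

As a $U$-module, $\cL=\cL^{(1)}\ot\dots\ot\cL^{(2g)}$, where each $\cL^{(j)}$ is a subalgebra isomorphic to $U'$. Its set of weights is $Q$. Write $k_{j,\lambda}\in\cL^{(j)}$ for the element corresponding to $K_{-2\lambda}$. The central twist $(z_j)$ multiplies the $\lambda$-summand of $\cL^{(j)}$ by $\lambda(z_j)$. We quote the following results in our left-module conventions.

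\begin{thm}[\cite{BFR1,BFR2}]
The algebra $\cL$ is a Noetherian domain. There is an injective equivariant algebra morphism $\mu_q:U'\to\cL$, the quantum moment map, such that
\begin{equation}\label{eq:mm}
\mu_q(h)\,a=\sum(h_{(1)}\cdot a)\,\mu_q(h_{(2)})\qquad(h\in U',\ a\in\cL).
\end{equation}
\end{thm}

Put $d_\lambda=\mu_q(K_{-2\lambda})$ and $d_i=d_{\omega_i}$. By \eqref{eq:mm},
\begin{equation}\label{eq:d}
d_\lambda a=q^{-2(\lambda,\nu)}a\,d_\lambda\qquad\text{if $a$ has weight $\nu$.}
\end{equation}
The same relation holds for $k_{j,\lambda}$ when $a\in\cL^{(j)}$.

The group $\pi=\pi_1(\Sigma)$ is free on $x_1,\dots,x_{2g}$, with boundary word $w=[x_1,x_2]\cdots[x_{2g-1},x_{2g}]$. Let $M=\Hom(\pi,G)=G^{2g}$, and let $\mu:M\to G$ be the dominant map $\rho\mapsto\rho(w)$. The group $G$ acts on $M$ by conjugation, with fixed points $Z(G)^{2g}$. The trivial representation is denoted by $1$. The group $Z(G)^{2g}\rtimes\Gamma$ acts faithfully on $M$, because $G$ contains non-abelian free groups. Let $\Delta_\lambda\in O(G)$ be the principal generalized minor, and $\Delta_i=\Delta_{\omega_i}$. It is nowhere zero on the Borel subgroup $B$.

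The algebra $\cL$ has an integral form over $\C[q^{\pm1/D}]$, which is a free module. This form is a finitely generated algebra, since this holds for each $\cL^{(j)}$ \cite{BR}. Throughout, $\zeta$ denotes a root of unity of prime order $\ell>3$ not dividing $D$, and $\cL_\zeta$ is the specialization at $q^{1/D}=\zeta$. An element $a$ or endomorphism $\phi$ of $\cL$ has a specialization $a_\zeta$ or $\phi_\zeta$ for \emph{almost all} $\zeta$, meaning all but finitely many.

\begin{thm}[\cite{GJS,BFR2}]\label{thm:root}
The algebra $\cL_\zeta$ is a domain, free of finite rank over its center $\cZ_\zeta$. The quantum Frobenius map identifies $\cZ_\zeta$ with $O(M)$, and:
\begin{enumerate}
\item Lusztig's integral form of $U$ acts on $\cZ_\zeta$ through the conjugation action of $\mathfrak g$.
\item We have $k_{j,\lambda}^\ell=\Delta_\lambda(x_j)$ and $d_\lambda^\ell=\Delta_\lambda\circ\mu$.
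\item The Azumaya locus is the set where no $\Delta_i\circ\mu$ vanishes.
\item The Poisson bracket induced on $\cZ_\zeta$ by commutators is, up to a scalar, the Fock--Rosly bracket.
\end{enumerate}
\end{thm}

Statements about the adjoint group $G_{ad}$ in \cite{GJS} pass to $G$ by base change along the \'etale cover $G^{2g}\to G_{ad}^{2g}$, since $\ell\nmid D$.

The Dehn twists generating $\Gamma$ act on the $2g$ canonical elements of $\cL$ by the same words as on $\pi$, corrected by powers of the ribbon element \cite{BJ,Fa}. The ribbon element acts trivially on modules pulled back by the Frobenius map. Hence $\Gamma$ acts on $\cZ_\zeta$ through its action on $M$. A central twist $z$ acts on $\cZ_\zeta$ by $z^\ell$.

As a vector space, $\cL_\zeta=O_\zeta(G)^{\ot2g}$. The Peter--Weyl filtration of $O_q(G)$, in which $V_\lambda\ot V_\lambda^*$ has degree $\langle\lambda,2\delta^\vee\rangle$, specializes to a filtration of $O_\zeta(G)$ \cite[Ch.~29]{Lu}. Let $\deg_j$ be the resulting degree in the $j$th tensor factor, and $\deg=\sum\deg_j$. Specialization does not increase these degrees. On $\cZ_\zeta$ they are $\ell$ times the corresponding degrees on $O(M)$.

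\begin{lem}\label{lem:deg}
For nonzero $a,b\in\cL_\zeta$ we have $\deg_j(ab)=\deg_ja+\deg_jb$.
\end{lem}
\begin{proof}
The associated graded of $O_\zeta(G)$ embeds in $S\ot S'$, where $S,S'\subset O_\zeta(G)$ are the left and right quantum base affine algebras. The product of $\cL_\zeta$ is that of $O_\zeta(G)^{\ot2g}$, twisted by R-matrices acting on its $4g$ legs. Filter $\cL_\zeta$ lexicographically by all the degrees, with $\deg_j$ first. The associated graded then embeds in $(S\ot S')^{\ot2g}$, twisted in the same way.

An R-matrix joining a leg to the same leg of the other factor only replaces $S$ by its opposite, up to powers of $q$. Every other R-matrix is diagonal, up to terms which raise the weight of one leg and lower that of another. The legs can be ordered so that the raised leg always comes first. For one handle, the formulas in \cite[\S\S2--3]{BJ} give the order $Y_1,X_1,Y_2,X_2$, where subscripts number the two legs. Different handles are ordered as in the braided tensor product.

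Taking leading terms for the weights of the legs therefore removes the non-diagonal terms. What remains is a bicharacter twist of a subalgebra of $O_\zeta(G^{4g})$, where the antipode is used to embed $S^{op}$. This is a domain \cite{DCL}.
\end{proof}

\begin{lem}\label{lem:center}
Let $a,b\in\cL$ be nonzero. If $a_\zeta b_\zeta^{-1}$ is central in $\Frac\cL_\zeta$ for infinitely many $\zeta$, then $a\in\K b$. In particular the center of $\Frac\cL$ is $\K$.
\end{lem}
\begin{proof}
Write $f'a_\zeta=fb_\zeta$, with $f,f'$ coprime in the factorial ring $O(M)$. By freeness, $f$ divides $a_\zeta$ and $f'$ divides $b_\zeta$. A non-constant element of $\cZ_\zeta$ has degree at least $\ell$, so $f$ and $f'$ are constant for large $\ell$ by Lemma~\ref{lem:deg}. Thus $a$ and $b$ are proportional at infinitely many $\zeta$, hence proportional. For the last claim, $ab^{-1}$ is central exactly when $axb=bxa$ for all $x$, and this condition specializes.
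\end{proof}

\section{The quantum moment map and equivariance}\label{sec:equiv}
In this section $G$ is of any type. We begin with the invariance of the Azumaya locus, in the spirit of \cite{CPWZ}.

\begin{prop}\label{prop:normal}
Every automorphism $\phi$ of $\cL$ permutes the lines $\K d_i$.
\end{prop}
\begin{proof}
We first check that $\Delta_i\circ\mu$ is irreducible. Each of its factors is a weight vector, and has weight zero because it does not vanish at $1$. The function $\Delta_i\circ\mu$ has degree $1$ along the $i$th simple root subgroup, and is invariant under the others. So in any factorization, one factor is $B$-invariant, hence $G$-invariant. That factor has no zero on $\mu^{-1}(B)$, which meets every $G$-orbit. It is therefore constant.

For almost all $\zeta$, the automorphism $\phi_\zeta$ preserves the Azumaya locus. Theorem~\ref{thm:root} then gives a permutation $\sigma$ such that $\phi_\zeta(d_i)^\ell$ is a nonzero multiple of $d_{\sigma i}^\ell$. Since $\cL_\zeta$ is a $Q$-graded domain, $\phi_\zeta(d_i)$ has weight zero, and so commutes with $d_{\sigma i}$ by \eqref{eq:d}. Commuting elements of a domain with proportional $\ell$th powers are proportional. Finally, some $\sigma$ occurs for infinitely many $\zeta$.
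\end{proof}

The next lemma compares locally nilpotent derivations through their leading terms, a technique due to Makar-Limanov \cite{ML}. Fix an index $i$ and a root $\alpha=\pm\alpha_i$. Put $d=d_i$ and $p=q^{(\alpha,\alpha_i)}$, so that $de=p^{-1}ed$ for $e$ of weight $\alpha$. Call a pair $(e,K)$ \emph{admissible} if $e\in\cL$ is nonzero of weight $\alpha$, $K\in\mathbb T$ satisfies $K(\alpha)=p$, and the operator
\[
\partial(a)=\epsilon a-K(a)\epsilon,\qquad\epsilon=ed^{-1},
\]
preserves $\cL$ and is locally nilpotent on it. For nonzero $a\in\cL$, let $|a|$ be the largest $n$ with $\partial^na\neq0$.

The elements $E_iK_{-2\omega_i}$ and $\tilde F_iK_{-2\omega_i}$ are multiples of $\operatorname{ad}(E_i)K_{-2\omega_i}$ and $\operatorname{ad}(F_i)K_{-2\omega_i}$, so they lie in $U'$. By \eqref{eq:mm}, their images under $\mu_q$ form admissible pairs with $K=K_i$. The corresponding operators $\partial$ are the actions of $E_i$ and $\tilde F_i$.

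\begin{lem}\label{lem:lnd}
Two admissible pairs $(e,K)$ and $(e',K')$ define the same function $|\cdot|$. If $K=K'$, then $e'\in\K e$.
\end{lem}
\begin{proof}
Let $\Theta(a)=\epsilon^{-1}K(a)\epsilon$, an automorphism of $\Frac\cL$. Then $\Theta(\epsilon)=p\epsilon$, $\Theta(d)=p^{-1}d$ and $\Theta(e)=e$. Since $\partial=\epsilon(1-\Theta)$, induction gives
\begin{equation}\label{eq:pow}
\partial^na=\epsilon^n\prod_{j=0}^{n-1}(1-p^j\Theta)\,a.
\end{equation}
So each $a\in\cL$ is a finite sum of eigenvectors $a_j$ of $\Theta$, with eigenvalues $p^{-j}$ for $j\geq0$, and $|a|$ is the largest $j$ that occurs. Hence $|ab|=|a|+|b|$, and $|\cdot|$ extends to $\Frac\cL$. It is invariant under $\mathbb T$ and under inner automorphisms, hence under the analogous automorphism $\Theta'$.

Let $m=|e'|\ge0$, and let $\eta$ be the top eigencomponent of $\epsilon'$. It has weight $\alpha$ and eigenvalue $p^{1-m}$, which means that $\eta\epsilon=p^{-m}\epsilon\eta$. Modulo terms of lower degree we obtain
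\[
\Theta'(e)\equiv p\,\eta^{-1}\epsilon d\,\eta=p^me.
\]
But $e$ is killed by $\prod_{j=0}^{n}(1-p^j\Theta')$ for some $n$. Taking leading terms gives $p^{j+m}=1$ for some $j\ge0$, so $m=0$. Then $|\epsilon'|=-1$, so $\partial'$ strictly lowers $|\cdot|$, and $|a|'\le|a|$ for $a\in\cL$. By symmetry the two functions agree.

It follows that $\Theta$ and $\Theta'$ agree on $d$ and on $\cL_0=\{a\in\cL:|a|=0\}$. These generate $\Frac\cL$ as a division ring. Indeed, by \eqref{eq:pow} each $a_j$ is a combination of the elements $\epsilon^{-n}\partial^na$, so $b=e^Na_j$ lies in $\cL$ for large $N$. Then $b$ is a multiple of $\epsilon^{-j}\partial^jb$, and both $e$ and $\partial^jb$ lie in $\cL_0$. Thus $\Theta=\Theta'$. If $K=K'$, this says that $e'e^{-1}$ is central, and Lemma~\ref{lem:center} applies.
\end{proof}

\begin{prop}\label{prop:equiv}
Every automorphism of $\cL$ is uniquely the product of an element of $\mathbb T\rtimes\Out(G)$ and an equivariant automorphism.
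\end{prop}
\begin{proof}
Let $\phi(d_i)\in\K d_{\sigma i}$. By \eqref{eq:d}, $\phi$ sends the weight $\nu$ to the weight $\nu'$ defined by $(\omega_{\sigma i},\nu')=(\omega_i,\nu)$. The map $\nu\mapsto\nu'$ is an automorphism of $Q$ sending $\alpha_i$ to a positive multiple of $\alpha_{\sigma i}$. Hence $\alpha_i'=\alpha_{\sigma i}$, and these two roots have the same length. So $\phi$ carries admissible pairs for $\pm\alpha_i$ to admissible pairs for $\pm\alpha_{\sigma i}$.

By Lemma~\ref{lem:lnd}, $\phi$ carries the nilpotency degrees of $E_i$ and $F_i$ to those of $E_{\sigma i}$ and $F_{\sigma i}$. On a vector of weight $\nu$, the $F_i$-degree minus the $E_i$-degree equals $\langle\nu,\alpha_i^\vee\rangle$. Therefore $\langle\nu',\alpha_{\sigma i}^\vee\rangle=\langle\nu,\alpha_i^\vee\rangle$, and $\sigma$ is a diagram automorphism.

After composing with its inverse, $\phi$ preserves weights. The second part of Lemma~\ref{lem:lnd} gives $\phi E_i\phi^{-1}=c_iE_i$ and $\phi F_i\phi^{-1}=c_i'F_i$ as operators on $\cL$. Since $[E_i,F_i]$ is nonzero on $\cL$ and commutes with $\phi$, we have $c_ic_i'=1$. An element of $\mathbb T$ now makes every $c_i$ equal to $1$. Uniqueness holds because no non-trivial element of $\mathbb T\rtimes\Out(G)$ is equivariant.
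\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The highest weight vector of weight $2\delta$ in $\operatorname{ad}(U)K_{-2\delta}$ lies in $\operatorname{ad}(U^+)K_{-2\delta}$. It thus has the form $yK_{-2\delta}$ with $y\in U^+$. Being killed by $\operatorname{ad}(E_i)$ says exactly that $y$ commutes with $E_i$. Put $c=\mu_q(yK_{-2\delta})\neq0$ and $p=q^2$, and let $\Theta$ be conjugation by $c$. We have
\[
\Delta(yK_{-2\delta})=1\ot yK_{-2\delta}+\sum_r u_r\ot y_rK_{-2\delta},
\]
where $u_r\in U^+U^0$ has weight $\gamma_r>0$, $y_r\in U^+$ has weight $2\delta-\gamma_r$, and $y_rK_{-2\delta}\in U'$. By \eqref{eq:mm},
\[
\Theta(a)-a=\sum_r(u_r\cdot a)v_r,\qquad v_r=\mu_q(y_rK_{-2\delta})c^{-1}.
\]
As $y$ commutes with $y_r$, we have $\Theta(v_r)=p^{(\delta,\gamma_r)}v_r$, and $(\delta,\gamma_r)$ is a positive integer. Induction on the $U^+$-nilpotency order of $a$ shows that every $a\in\cL$ is a finite sum $\sum_{j\ge0}a_j$ with $ca_j=p^ja_jc$.

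Define
\[
\vartheta(a)=\sum_ja_j\,(1-c)(1-pc)\cdots(1-p^{j-1}c).
\]
The commutation rule shows that $\vartheta$ is multiplicative. By the $q$-binomial theorem, the coefficient of $c^n$ in the displayed product is $P_n(p^j)$, where $P_n$ is a polynomial of degree $n$ independent of $j$. Hence $\vartheta(a)=\sum_n\bigl(P_n(\Theta)a\bigr)c^n$, a finite sum. It lies in $\cL$, because $\Theta^i(a)c^n=c^iac^{n-i}$ for $i\le n$.

So $\vartheta$ is an endomorphism. By \eqref{eq:d}, $d_1$ is an eigenvector of $\Theta$ with $j=(\omega_1,2\delta)>0$, so $\vartheta(d_1)$ is not a weight vector. By Proposition~\ref{prop:normal}, $\vartheta$ is not an automorphism.
\end{proof}

\section{Forms of rank one and the mapping class group}\label{sec:tree}
\begin{lem}\label{lem:forms}
Let $G$ be not of type $E_6$ or $G_2$. Over some field $k_1\supset\C$ there is a form $\bG$ of $G$ of relative rank one. It can be taken inner unless $G$ is of type $A_{2m}$.
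\end{lem}
\begin{proof}
These forms appear in the tables of \cite{Ti}. We take for $k_1$ a field of iterated Laurent series over $\C$, over which the following generic objects exist.
\begin{itemize}
\item Type $A_{2m-1}$: the group $SL_2$ over a division algebra of degree $m$.
\item Types $A_{2m}$ and $C_n$: the special unitary group of a hermitian form of Witt index one, over a quadratic extension or a quaternion division algebra respectively.
\item Types $B_n$ and $D_n$: the spin group of a quadratic form of Witt index one and trivial discriminant.
\item Types $F_4$, $E_7$, $E_8$: the twist of $G$ by a torsor under the derived group $\mathrm{Spin}_7$, $E_6$, $\mathrm{Spin}_{14}$ of a maximal Levi subgroup, chosen so that this derived group becomes anisotropic. Such torsors come from an octonion division algebra, a division Albert algebra, and the sum of the pure parts of two generic $3$-fold Pfister forms.\qedhere
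\end{itemize}
\end{proof}

We need two known theorems. The first extends Nagao's theorem for $SL_2$.

\begin{thm}[\cite{Ma}]\label{thm:nagao}
Let $\bG$ be simply connected, absolutely almost simple and of relative rank one over a field $k$, and let $\mathbf P$ be a proper parabolic $k$-subgroup. Then $\bG(k[s])=\bG(k)*_{\mathbf P(k)}\mathbf P(k[s])$.
\end{thm}

\begin{thm}[Nielsen, Zieschang; see {\cite[Ch.~5]{ZVC}}]\label{thm:nz}
An endomorphism of $\pi$ which fixes $w$ is an automorphism, induced by an element of $\Gamma$.
\end{thm}

For $G$ of type $A_{2m}$, let $\theta$ denote the diagram automorphism, acting diagonally on $M$. The main result of this section is:

\begin{thm}\label{thm:classical}
Let $G$ be not of type $E_6$ or $G_2$. Let $\Phi:M\to M$ be a $G$-equivariant morphism with $\mu\circ\Phi=\mu$ and $\Phi(1)=1$. In type $A_{2m}$, assume that $\Phi$ commutes with $\theta$. Then $\Phi$ is induced by an element of $\Gamma$.
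\end{thm}
\begin{proof}
Take $\bG$ as in Lemma~\ref{lem:forms}. The map $\Phi$ commutes with the cocycle defining $\bG$. It therefore descends to an endomorphism of $\bG^{2g}$ over $k_1$, which we still call $\Phi$ and which still preserves $\mu$.

Let $k_0=k_1(\bG^{2g})$, and let $\rho_0:\pi\to\bG(k_0)$ be the generic point. Let $k=k_0(\bG)$, with generic element $h\in\bG(k)$. The field $k$ is the function field of a smooth $k_1$-variety with a rational point. By the Lang--Nishimura lemma, applied to the varieties of parabolic subgroups, $\bG$ still has rank one over $k$. Put $\mathbf P=h\mathbf P_1h^{-1}$, where $\mathbf P_1$ is a proper parabolic $k_1$-subgroup. Then
\begin{equation}\label{eq:core}
\text{every element of $\mathbf P(k)\cap\bG(k_0)$ is central,}
\end{equation}
since such an element lies in all conjugates of $\mathbf P_1$.

Fix a generator $x$ of $\pi$, and write $w=axbx^{-1}c$, where $a,b,c$ are words in the other generators. We use the same letters for their images under $\rho_0$. Let $u=\exp(sn)\in\mathbf P(k[s])$, where $n\ne0$ lies in the nilradical of the Lie algebra of $\mathbf P$. Define $\rho_s:\pi\to\bG(k[s])$ by replacing $x$ by $xu$ in $\rho_0$. Put $\rho'_s=\Phi(\rho_s)$ and $\rho_0'=\Phi(\rho_0)$. Then
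\[
\rho'_s(w)=\rho_s(w)=ax\,u\,b\,u^{-1}x^{-1}c.
\]

Let $\pi$ act through $\rho_s'$ on the Bass--Serre tree of Theorem~\ref{thm:nagao}. Let $o$ be the vertex with stabilizer $\bG(k)$, and $\varepsilon$ the edge leaving $o$ with stabilizer $\mathbf P(k)$. Send $\gamma\in\pi$ to the $1$-chain from $o$ to $\rho'_s(\gamma)o$, viewed in the free abelian group on the $\pi$-orbits of edges. This is a homomorphism, so it vanishes on the product of commutators $w$. The chain from $o$ to $uo$ is $\varepsilon-u\varepsilon$, so the chain attached to $w$ is
\[
ax\,\varepsilon-axu\,\varepsilon+axub\,\varepsilon-axubu^{-1}\varepsilon.
\]
The second edge must therefore lie in the orbit of the first or of the third.

In the first case, $\rho'_s(\gamma)=axu\,r\,(ax)^{-1}$ for some $\gamma\in\pi$ and $r\in\mathbf P(k)$. Setting $s=0$ shows that $r\in\bG(k_0)$, so $r$ is central by \eqref{eq:core}, and $\rho_0'(\gamma)=r$. Since $\rho_0$ is generic and $\Phi(1)=1$, the morphism $\rho\mapsto\Phi(\rho)(\gamma)$ is constant with value $1$. Then $\rho_s'(\gamma)=1$ and $u=1$, which is absurd.

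So we are in the second case: $\rho_s'(\gamma)=axu\,r\,(axub)^{-1}$ for some $\gamma\in\pi$ and $r\in\mathbf P(k)$. Again $s=0$ and \eqref{eq:core} show that $r$ is central. By genericity and $\Phi(1)=1$ we get the identity
\[
\Phi(\rho)(\gamma)=\rho\bigl(ax\,b^{-1}(ax)^{-1}\bigr).
\]
The twist is trivial over $\bar k_1$, so this identity also holds for the original map $\Phi$ on $M$.

Let $\Pi$ be the subgroup of those $\gamma'\in\pi$ for which there is a $\gamma$ with $\Phi(\rho)(\gamma)=\rho(\gamma')$ for all $\rho\in M$. Let $w_i$ be the product of the first $i-1$ commutators in $w$, and $(x,y)=(x_{2i-1},x_{2i})$. Applied to these two generators, the argument above shows that $\Pi$ contains the conjugates by $w_ix$ of $y$ and of $yx^{-1}y^{-1}$. Hence it contains $w_i\langle x,y\rangle w_i^{-1}$, and $\Pi=\pi$ by induction on $i$.

There is thus an endomorphism $\beta$ of $\pi$ with $\Phi(\rho)\circ\beta=\rho$ for all $\rho$. Having a left inverse, $\Phi$ is a closed immersion of the irreducible variety $M$ into itself. So it is an automorphism, with inverse $\rho\mapsto\rho\circ\beta$. The inverse preserves $\mu$, whence $\beta(w)=w$. We conclude by Theorem~\ref{thm:nz}.
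\end{proof}

\section{Relation with duality in type $A_{2m}$}\label{sec:dual}
In this section $G=SL_n$ with $n$ odd. We show that the extra hypothesis of Theorem~\ref{thm:classical} is automatic for Poisson automorphisms.

Let $R$ be a Poisson domain over $\C$. Call a nonzero $c\in R$ \emph{diagonalizable} if every $f\in R$ is a finite sum of eigenvectors of $\{\log c,\cdot\}$ in $\Frac R$, with rational eigenvalues. Let $\deg_c^+f$ be the largest eigenvalue that occurs, and $\deg_c^-f$ the negative of the smallest. Both functions $v=\deg_c^\pm$ extend to $\Frac R$, and satisfy
\begin{equation}\label{eq:pval}
v(ff')=v(f)+v(f'),\qquad v(\{f,f'\})\le v(f)+v(f').
\end{equation}
In particular no operator $\{\log a,\cdot\}$ increases $v$. The following is an elementary relative of theta reciprocity \cite{CMMM}.

\begin{lem}\label{lem:recip}
If $a$ and $c$ are diagonalizable, then $\deg_c^+a=\deg_a^-c$.
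\end{lem}
\begin{proof}
Let $r=\deg^+_ca$. Then $\{\log a,c\}=-c\{\log c,a\}/a$ equals $-rc$ modulo terms of lower $\deg_c^+$. Now $c$ is killed by $\prod_j(\{\log a,\cdot\}-j)$, where $j$ runs over the eigenvalues occurring in $c$. So $-r$ is one of them, and $r\le\deg_a^-c$. For the reverse inequality, exchange $a$ and $c$ and change the sign of the bracket.
\end{proof}

For a finite non-empty set $S\subset\partial\Sigma$, let $M_S$ be the variety of representations of the groupoid $\pi_1(\Sigma,S)$, with its Fock--Rosly bracket \cite{FR}. Let $N$ be the unipotent radical of $B$. The algebra $R_S=O(M_S)^{N^S}$ consists of functions of a local system with a decorated flag at each point of $S$. It is a Poisson algebra, and a Poisson subalgebra of $R_{S'}$ for $S\subset S'$. The involution $\theta$ is a Poisson automorphism of $R_S$, given by passing to the dual local system.

Consider a triangulation of $\Sigma$ with vertices $S$. Its \emph{Fock--Goncharov coordinates} are the functions $c=\det(F_1^{n_1},F_2^{n_2},F_3^{n_3})$. Here $F_1,F_2,F_3$ are the flags at the vertices of a triangle, $n_1+n_2+n_3=n$, and at least two of the $n_r$ are nonzero. The two-term functions are attached to edges.

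\begin{thm}[\cite{FG,LY}]\label{thm:chart}
Every element of $R_S$ is a Laurent polynomial in these coordinates. They satisfy $\{c,c'\}=\Lambda_{cc'}\,cc'$, where $\Lambda$ is a rational matrix compatible with the exchange matrix of the triangulation.
\end{thm}

So every coordinate is diagonalizable. Compatibility implies that a Laurent monomial which is Poisson central involves only coordinates attached to boundary edges.

\begin{lem}\label{lem:dual}
Let $c$ be a coordinate attached to a triangle or an edge with distinct vertices. If $f\in R_S$ does not depend on the flags at these vertices, then $\deg_c^+(\theta f)=\deg_c^-f$.
\end{lem}
\begin{proof}
Join the vertices to the center of the triangle by three legs; for an edge there are two. Where $c\neq0$, the subspaces $F_r^{n_r}$, transported to the center, decompose the fiber as $V_1\oplus V_2\oplus V_3$. The logarithmic gradient of $c$ along the $r$th leg is the traceless part $\xi_r$ of the projector onto $V_r$.

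By the Goldman formula for the bracket \cite{Go,FR}, the flow of $\log c$ inserts $s^{\xi_r}$ in the holonomy of any path crossing the $r$th leg. This is consistent because the $\xi_r$ commute and sum to zero. The decomposition is constant along the flow, since each $s^{\xi_r}$ preserves all three summands. (These are the eruption flows of \cite{SWZ}.) Thus $\deg_c^\pm f$ is the degree in $s^{\pm1}$ of $f$ along a generic orbit.

The flags at the vertices are independent of one another and of the data on which $f$ depends. So a generic orbit is specified by generic such data together with an independent generic decomposition. Duality preserves this family of orbits, and replaces $\xi_r$ by $-\xi_r^{t}$. It therefore exchanges $s$ and $s^{-1}$.
\end{proof}

Lemma~\ref{lem:dual} reflects the appearance of duality in the Donaldson--Thomas transformation of Goncharov and Shen \cite{GS}.

\begin{prop}\label{prop:theta}
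A $G$-equivariant Poisson automorphism $\Phi$ of $M$ with $\mu\circ\Phi=\mu$ and $\Phi(1)=1$ commutes with $\theta$.
\end{prop}
\begin{proof}
Choose a triangulation in which every triangle has three distinct vertices. To find one, cut $\Sigma$ into discs along disjoint arcs with distinct endpoints, so that no disc lies on both sides of an arc, and triangulate the discs. After an isotopy, its vertex set $S$ lies in a small interval, and contains the base point.

Fix $j$, and take an arc which crosses $x_j$ once and misses the other generators. Let $S'$ be $S$ together with the two ends of this arc, and let $a\in R_{S'}$ be a coordinate attached to the arc. Both $a$ and the coordinates for $S$ belong to triangulations with vertices $S'$, so they are diagonalizable in $R_{S'}$.

Paths along the boundary identify $M_{S'}$ with $M\times G^{|S'|-1}$. The terms of the Fock--Rosly bivector which mix the two factors involve $M$ only through its $G$-action. Hence $\Phi\times\mathrm{id}$ is Poisson. It induces an automorphism $\varphi$ of $R_{S'}$ which preserves $R_S$. As $\Phi$ preserves $\mu$, the map $\varphi$ fixes all functions of the holonomies along boundary paths. The function $a'=\varphi(a)$ is diagonalizable, and does not depend on the flags at $S$.

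We claim that $v=\deg^+_{a'}$ and $v'=\deg^-_{\theta a'}$ agree on $R_S$. For a coordinate $c$ of our triangulation, Lemmas~\ref{lem:recip} and~\ref{lem:dual} give
\[
v(c)=\deg_c^-a'=\deg_c^+(\theta a')=v'(c).
\]
If $f$ is a polynomial in the boundary coordinates, then $\varphi$ fixes $f$ and $\theta f$, so
\[
v(f)=\deg_a^+f=\deg_a^-(\theta f)=v'(f).
\]
Now decompose any $f\in R_S$ into joint eigenvectors of the operators $\{\log c,\cdot\}$. The projections are polynomials in these operators. By \eqref{eq:pval}, $v(f)$ is therefore the maximum of $v$ over the components, and likewise for $v'$. Each component is a Laurent monomial times a polynomial in the boundary coordinates. This proves the claim.

Using Lemma~\ref{lem:dual} once more, the claim reads
\[
\deg_a^+(\varphi^{-1}f)=\deg_a^-(\varphi^{-1}\theta f)=\deg_a^+(\theta\varphi^{-1}\theta f)\qquad(f\in R_S).
\]
So $\psi=\theta\varphi^{-1}\theta\varphi$ preserves $\deg_a^+$ on $R_S\supset O(M)^N$. The flow of $\log a$ multiplies $x_j$ by a generic conjugate of a non-trivial cocharacter. By the Peter--Weyl theorem, $f\in O(M)^N$ has $\deg_a^+f=0$ exactly when it is independent of $x_j$. By equivariance, $\psi$ preserves the algebra of all functions on $M$ independent of $x_j$.

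This holds for every $j$. So $\psi$ comes from a product of $2g$ equivariant automorphisms of the variety $G$ fixing $1$. Each of these restricts to a group automorphism of the maximal torus which commutes with the Weyl group. Hence each is $x\mapsto x^{\pm1}$. All signs are $+$ because $\psi$ preserves $\mu$, and so $\psi=\mathrm{id}$.
\end{proof}

\section{Relation between quantum and classical symmetries}\label{sec:lift}
The two propositions of this section hold in all types.

\begin{prop}\label{prop:down}
Let $\phi$ be an equivariant endomorphism of $\cL$. For almost all $\zeta$ we have $\phi_\zeta(\cZ_\zeta)\subset\cZ_\zeta$. The resulting morphism $\Phi_\zeta:M\to M$ is $G$-equivariant and Poisson, and $\mu\circ\Phi_\zeta=\mu$.
\end{prop}
\begin{proof}
The map $\phi_\zeta$ commutes with Lusztig's integral form. If $I$ is its kernel, then $I\cap\cZ_\zeta$ is a proper $G$-stable ideal. Its zero set meets $\mu^{-1}(B)$, so it contains a point $\mathfrak m$ of the Azumaya locus. By Nakayama's lemma, $I+\mathfrak m\cL_\zeta\ne\cL_\zeta$. Since $\cL_\zeta/\mathfrak m\cL_\zeta$ is a matrix algebra, $I\subset\mathfrak m\cL_\zeta$.

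The image of $\phi_\zeta$ thus has the same PI degree as $\cL_\zeta$. A proper subalgebra of the central division algebra $\Frac\cL_\zeta$ has smaller PI degree. So the image spans $\Frac\cL_\zeta$ over its center, and anything commuting with the image is central. In particular $\phi_\zeta(\cZ_\zeta)\subset\cZ_\zeta$. The map $\Phi_\zeta$ is equivariant and Poisson by Theorem~\ref{thm:root}.

By equivariance, $\Phi_\zeta(1)\in Z(G)^{2g}$. So $\phi_\zeta(d_i)^\ell=\Delta_i\circ\mu\circ\Phi_\zeta$ takes the value $1$ at $1$, and $\phi_\zeta(d_i)\neq0$. Since $\phi$ preserves weights, \eqref{eq:d} shows that $\phi_\zeta(d_i)d_i^{-1}$ commutes with the image, hence is central. By Lemma~\ref{lem:center}, $\phi(d_i)\in\K d_i$. Thus $\Delta_i\circ\mu\circ\Phi_\zeta$ is a multiple of $\Delta_i\circ\mu$, and evaluation at $1$ shows that they are equal. The conjugates of the $\Delta_i$ generate $O(G)$, so $\mu\circ\Phi_\zeta=\mu$.
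\end{proof}

\begin{prop}\label{prop:up}
Let $\phi$ be an equivariant endomorphism of $\cL$. If $\Phi_\zeta$ belongs to $Z(G)^{2g}\rtimes\Gamma$ for infinitely many $\zeta$, then so does $\phi$.
\end{prop}
\begin{proof}
For these $\zeta$, the $j$th component of $\Phi_\zeta$ is a central element times a word $w_{j,\zeta}$. The function $\Delta_\delta(w_{j,\zeta})$ is proportional to $\phi_\zeta(k_{j,\delta})^\ell$. By Lemma~\ref{lem:deg}, its degree in $O(M)$ is at most $\deg\phi(k_{j,\delta})$, which does not depend on $\zeta$.

This degree is at least the reduced length of $w_{j,\zeta}$. To see this, substitute $x_i=h_is^{2\delta^\vee}h_i'$ with generic $h_i,h_i'\in G$: the leading terms in $s$ of consecutive letters have nonzero product. So only finitely many mapping classes occur. After composing $\phi$ with an element of $\Gamma$, we may assume that $\Phi_\zeta\in Z(G)^{2g}$ for infinitely many $\zeta$.

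Put $y=\phi(k_{j,\lambda})$. For these $\zeta$, the element $y_\zeta^\ell$ is a nonzero multiple of $k_{j,\lambda}^\ell$. Lemma~\ref{lem:deg} gives $\deg_iy_\zeta=0$ for $i\neq j$, so $y_\zeta\in\cL_\zeta^{(j)}$. It has weight zero, so it commutes with $k_{j,\lambda}$, and is therefore proportional to it. Hence $y=c_{j,\lambda}k_{j,\lambda}$ with $c_{j,\lambda}\in\K^\times$.

By equivariance, $\phi$ acts by $c_{j,\lambda}$ on the whole $\lambda$-summand of $\cL^{(j)}$. The product of the summands for $\lambda$ and $\nu$ contains the summand for $\eta$ whenever $V_\eta\subset V_\lambda\ot V_\nu$. In that case $c_{j,\lambda}c_{j,\nu}=c_{j,\eta}$. So $\lambda\mapsto c_{j,\lambda}$ extends to a character of $P/Q$, and $\phi$ is a central twist.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:aut} and~\ref{thm:end}]
Let $\phi$ be an equivariant endomorphism, which in type $A_{2m}$ we assume to be an automorphism. For almost all $\zeta$, Proposition~\ref{prop:down} provides $\Phi_\zeta$. Compose it with an element of $Z(G)^{2g}$ so that it fixes $1$. In type $A_{2m}$ the result commutes with $\theta$, by Proposition~\ref{prop:theta}. Theorem~\ref{thm:classical} now gives $\Phi_\zeta\in Z(G)^{2g}\rtimes\Gamma$, and Proposition~\ref{prop:up} gives $\phi\in Z(G)^{2g}\rtimes\Gamma$. This proves Theorem~\ref{thm:end}.

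The group $Z(G)^{2g}\rtimes\Gamma$ acts faithfully on $\cL$, because it does so on $\cZ_\zeta$. It commutes with $\mathbb T$. Diagram automorphisms preserve the R-matrix and the ribbon element, so they commute with $\Gamma$, and they normalize $\mathbb T$ and $Z(G)^{2g}$. Theorem~\ref{thm:aut} follows from Proposition~\ref{prop:equiv}.
\end{proof}

\begin{rmk}\label{rmk:open}
The types $A_{2m}$, $E_6$ and $G_2$ are exactly those with no inner form of relative rank one \cite{Ti}. In type $A_{2m}$ we used an outer form, and the argument of Section~\ref{sec:dual} which permits this needs invertibility. Type $E_6$ also has outer forms of rank one, so what is missing there is an analog of Proposition~\ref{prop:theta}. The group $G_2$ has no form of rank one at all. In all types, Propositions~\ref{prop:equiv}, \ref{prop:down} and~\ref{prop:up} reduce Theorems~\ref{thm:aut} and~\ref{thm:end} to the classification of the equivariant Poisson endomorphisms of $G^{2g}$ which preserve $\mu$.
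\end{rmk}

\end{document}
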